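\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\W}{\boldsymbol{\mathcal W}}
\newcommand{\AR}{\boldsymbol{AR}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rk}{\operatorname{rk}}

\title{On the rank of skew webs by curves in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geq 3$, we study the equations $f_1+\cdots+f_d=0$ whose terms are first integrals of $d$ foliations by curves in dimension three, no two of which span an integrable plane field. A theorem of K\"ahler from 1933 says that for $d=3$ there are at most five independent solutions modulo constants. We prove the bound $(d-1)(d-2)(4d+3)/6$ for every $d$. It follows from a finer inequality, which also contains Wang's bound for Legendrian webs. That inequality is an equality for two infinite series of webs on ${\rm SO}_3$ and for three webs attached to the regular polyhedra. In particular the maximal rank is $19$ for $d=4$ and $90$ for $d=6$. Finally, we determine when the abelian relations of a web form a finite-dimensional space, in any dimension, codimension and degree.
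\end{abstract}

\maketitle

\section{Introduction}
All objects below are holomorphic and all questions are local. We first fix the vocabulary and recall what is known about the rank problem, then we state our results.

\subsection{Skew webs}

\subsubsection{\bf Abelian relations and rank.}
By a {\bf $d$-web} on a domain $U\subset\C^n$ we mean any family $\W=(\mathcal F_1,\ldots,\mathcal F_d)$ of regular foliations. A {\bf $p$-abelian relation} is a tuple of $p$-forms $(\omega_i)_{i=1}^d$ with sum zero, where $\omega_i$ is locally a pull-back from the space of leaves of $\mathcal F_i$. These tuples form a vector space $\AR^p(\W)$.

For $p=0$ one gets the functional equations $f_1+\cdots+f_d=0$ between first integrals. The constant ones form a space of dimension $d-1$, and the {\bf rank} of $\W$ is
$$
\rk(\W)=\dim \AR^0(\W)-(d-1)\, .
$$
When $U$ is simply connected, this is the dimension of the space of closed $1$-abelian relations.

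\subsubsection{\bf Webs by curves.}
Let $n=3$ and assume that each $\mathcal F_i$ is generated by a vector field $X_i$. The web is {\bf skew} if
$$
X_i\wedge X_j\wedge [X_i,X_j]\not\equiv 0\qquad\mbox{for all }\, i\neq j\, .
$$
Otherwise two of the foliations share a local first integral $h$, and the relations $F(h)-F(h)=0$ make the rank locally infinite.

We write $b(\W)$ for the number of triples $i<j<k$ such that $X_i\wedge X_j\wedge X_k\not\equiv 0$. A skew web is in {\bf general position} if $b(\W)=\binom d3$. It is {\bf Legendrian} if $b(\W)=0$, which means that all its leaves are tangent to one contact structure.

\subsection{The rank problem}
The problem is to decide whether the rank of a web is finite and to bound it in terms of $d$. In the plane the answer is Bol's bound $\binom{d-1}{2}$, see \cite{BB}. Chern \cite{Ch} treated webs of codimension one. Chern and Griffiths \cite{CG}, then H\'enaut \cite{He}, treated webs in general position whose codimension divides $n$. For webs by curves, Damiano \cite{Da} bounded the abelian relations of top degree.

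Functional equations of webs by curves in dimension three are the first case left out by these results. Their study was begun by Blaschke \cite{Bl1,Bl2}, and two cases have been solved.
\begin{itemize}
\item A skew $3$-web has rank at most $5$. This is due to K\"ahler. Blaschke and Walberer \cite{BW} proved that the $3$-webs of rank $5$ come from the triangles on cubic threefolds. For these classical results we follow the account in \cite[Appendix B]{Pi}.
\item The maximal rank of a Legendrian $d$-web is $(d-1)(d-2)(2d+3)/6$. This is due to Wang \cite{Wa}.
\end{itemize}
For the other skew webs with $d\geq4$, we know of no earlier bound, nor of a proof of finiteness.

The difficulty is that the usual count of jets does not terminate. If $\xi$ is a covector killing $X_i$ and $X_j$, then $\xi^k-\xi^k=0$ is a relation between leading terms of first integrals for every $k$. For the same reason these webs are not `ordinary' in degree one, so the bounds of Lehmann \cite{Le} do not apply to them.

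\subsection{Results}

\subsubsection{\bf The bound.}
Our main result is the following.

\begin{thmA}
Let $\W$ be a skew $d$-web by curves in dimension three. Then
\begin{equation}\label{Eq:main}
\rk(\W)\leq \binom{d-1}{2}+2\binom d3+2\,b(\W)\, .
\end{equation}
In particular $\rk(\W)\leq (d-1)(d-2)(4d+3)/6$.
\end{thmA}

For $d=3$ this gives K\"ahler's bound, and for $b(\W)=0$ it gives Wang's. The proof uses neither.

\subsubsection{\bf Webs attaining the bound.}
A line in $\R^3$ is the axis of a one-parameter group of rotations, whose left cosets foliate ${\rm SO}_3(\C)$. So $d$ distinct lines define a $d$-web on this group.

\begin{thmB}
The webs defined by the following sets of lines are skew, and \eqref{Eq:main} is an equality for each of them.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{5cm}|c|c|c|}\hline
Type & Lines & $d$ & $b$ & Rank\\ \hline
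cyclic & $d$ lines in a plane & $\geq3$ & $0$ & $(d-1)(d-2)(2d+3)/6$\\
dihedral & $d-1$ equally spaced lines in a plane, and the normal line & $\geq3$ & $\binom{d-1}2$ & $(d-1)(d-2)(2d+9)/6$\\
tetrahedral & the long diagonals of a cube & $4$ & $4$ & $19$\\
octahedral & the long diagonals of a cube and the axes of its faces & $7$ & $29$ & $143$\\
icosahedral & the lines joining opposite vertices of a regular icosahedron & $6$ & $20$ & $90$\\ \hline
\end{tabular}
\end{center}
\end{thmB}

Let $\rho(d)$ be the largest rank of a skew $d$-web.

\begin{thmC}
{\bf 1.} One has $\rho(4)=19$ and $\rho(6)=90$.

{\bf 2.} For $d\geq 3$ odd, both $\rho(d)$ and $\rho(d+1)$ are at least $(d-1)(5d^2-d-12)/12$. Consequently
$$
\tfrac5{12}\,d^3-O(d^2)\leq\rho(d)\leq\tfrac23\,d^3\, .
$$
The same statements hold if only webs in general position are allowed.
\end{thmC}

Thus \eqref{Eq:main} is attained for every $d$, and the growth of $\rho$ is cubic. We do not determine $\rho(d)$ exactly for $d=5$ or $d\geq7$.

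\subsubsection{\bf Arbitrary webs.}
Two foliations with a common first integral force the rank to be infinite (see \cite[Proposition 1]{Le}). Our last result says that common first integrals are the only source of infinite rank, in every degree.

\begin{thmD}
Let $\W$ be a $d$-web on $U\subset\C^n$, with foliations of arbitrary codimensions.

{\bf 1.} For every $p\geq0$ the following are equivalent:
\begin{itemize}
\item[(a)] the space $\AR^p(\W|_V)$ has finite dimension for every domain $V\subset U$;
\item[(b)] there is no domain $V\subset U$ on which some subweb has both a non-zero $p$-abelian relation and a non-constant first integral common to all its foliations.
\end{itemize}

{\bf 2.} If no two foliations of $\W$ share a non-constant local first integral, then the dimensions of all the spaces $\AR^p(\W)$ are bounded by a constant depending only on $n$ and $d$.
\end{thmD}

\subsection{Plan of the paper}
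\begin{itemize}
\item Theorem A is proved in Section \ref{S:bound}.
\item In Section \ref{S:examples} we construct abelian relations by means of finite symmetry groups, and prove Theorems B and C.
\item Section \ref{S:finite}, which is independent of the others, deduces Theorem D from Gabber's theorem on characteristic varieties.
\item Section \ref{S:problems} lists some remaining questions.
\end{itemize}

\section{\bf The bound on the rank}\label{S:bound}
We count the solutions of $\sum f_i=0$ up to a large order $k$ at a generic point. We first bound their number independently of $k$. We then subtract solutions which cannot come from abelian relations.

\subsection{Notation}
Let $\W$ be a skew $d$-web. Fix a point $o$ at which none of the trivectors $X_i\wedge X_j\wedge[X_i,X_j]$ vanishes, and at which $X_i\wedge X_j\wedge X_k$ vanishes only if it vanishes identically. An abelian relation is determined by its germ at $o$, so we work with germs.

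Let $(\OO,\mm)$ be the local ring at $o$. The first integrals of $\mathcal F_i$ form a subring $(\OO_i,\mm_i)$, which is a ring of convergent series in two variables. We set
$$
A_k=\ker\Big(\bigoplus_{i=1}^d\OO_i/\mm_i^{k+1}\xrightarrow{\ \ {\rm sum}\ \ }\OO/\mm^{k+1}\Big)\, .
$$

The vector $X_i(o)$ is a linear form on $T_o^*$, so it defines a line $L_i$ in the plane $\mathbf P(T_o^*)$. These $d$ lines are distinct. Let $\Sigma$ be the set of their intersection points, and let $m_\xi\geq2$ be the number of lines through $\xi\in\Sigma$. Then
\begin{equation}\label{Eq:count}
\sum_{\xi\in \Sigma\cap L_i}(m_\xi-1)=d-1\, ,\qquad
\sum_{\xi\in\Sigma}\binom{m_\xi}2=\binom d2\, ,\qquad
\sum_{\xi\in\Sigma}\binom{m_\xi}3=\binom d3-b(\W)\, .
\end{equation}
Finally we put
$$
\mu(m)=\sum_{j=1}^{m-1}j^2=\frac{m(m-1)(2m-1)}6=\binom m2+2\binom m3\, .
$$
We are going to prove that
\begin{equation}\label{Eq:Bezout}
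\dim\AR^0(\W)+\sum_{\xi\in\Sigma}\mu(m_\xi)\leq 2\,\mu(d)\, .
\end{equation}

\subsection{A normal form at each point of $\Sigma$}
As is usual in contact geometry, we give coordinates $x,y,z$ the weights $1,1,2$. A series has weight $\geq w$ if all its monomials do.

\begin{lem}\label{L:normal}
Let $\xi\in\Sigma$. There are coordinates $x,y,z$ centered at $o$, with $\xi=[dz]$, having the following property. For each $i$ with $\xi\in L_i$, one has $\OO_i=\C\{u_i,v_i\}$ where
$$
u_i=y+\tau_ix+(\mbox{weight}\geq2)\, ,\qquad v_i=z+\tau_ix^2+(\mbox{weight}\geq3)\, ,
$$
and the constants $\tau_i$ are pairwise distinct.
\end{lem}

\begin{proof}
By the choice of $o$, the fields $X_i$ with $\xi\in L_i$ are tangent to one contact structure near $o$. By Darboux's theorem we may take it to be $\ker(dz-2x\,dy)$. The substitution $(x,y,z)\mapsto(x+cy,y,z+cy^2)$ preserves this form. Taking $c$ generic, we may assume that $dx(X_i)\neq0$ at $o$. After rescaling,
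$$
X_i=\partial_x-t_i\,(\partial_y+2x\,\partial_z)
$$
with $t_i\in\OO$, and the numbers $\tau_i=t_i(o)$ are distinct.

Let $\bar X_i$ be the field obtained by replacing $t_i$ by $\tau_i$. It kills $\bar u_i=y+\tau_ix$ and $\bar v_i=z+\tau_ix^2$. It is homogeneous of weight $-1$, whereas $X_i-\bar X_i$ does not lower weights.

Let $u_i,v_i$ be the first integrals of $X_i$ equal to $y,z$ on $\{x=0\}$. They generate $\OO_i$. The series $X_i(v_i-\bar v_i)=-(X_i-\bar X_i)\bar v_i$ has weight $\geq2$. Suppose that the lowest non-zero homogeneous part $g$ of $v_i-\bar v_i$ had weight $\leq2$. Then $\bar X_ig=0$ and $g|_{x=0}=0$, so $g=0$, which is absurd. The same argument applies to $u_i$.
\end{proof}

\subsection{Operators which kill all first integrals}
Skewness enters through the next lemma. The {\it degree} of an element of the Weyl algebra $\C\langle s,\partial\rangle$, where $\partial=d/ds$, is its total degree in $s$ and $\partial$.

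\begin{lem}\label{L:Gauss}
Let $\tau_1,\ldots,\tau_m\in\C$ be distinct. A non-zero operator $D\in\C\langle s,\partial\rangle$ which kills all the functions $\exp(\tau_is^2)$ has degree at least $2m-1$.
\end{lem}

\begin{proof}
Let $e$ be the degree of $D$. Divide $D$ on the right by $\partial-2\tau_is$. The remainder is a polynomial in $s$ which kills $\exp(\tau_is^2)$, so it is zero.

Apply the automorphism $s\mapsto s+c\,\partial$, $\partial\mapsto\partial$. For generic $c$, the image $D'$ of $D$ has order $e$ and a non-zero constant leading coefficient. Hence a non-zero solution of $D'$ vanishes to order at most $e-1$ at $s=0$.

Now $D'$ is divisible on the right by $(1-2c\tau_i)\partial-2\tau_is$. So it kills $\exp(\tau_i's^2)$, where the numbers $\tau_i'=\tau_i/(1-2c\tau_i)$ are distinct. These $m$ functions are even and linearly independent. Some non-zero combination of them therefore vanishes to order at least $2m-2$ at the origin. Thus $2m-2\leq e-1$.
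\end{proof}

Let $I_k$ be the space of linear forms on $\OO$ which vanish on $\mm^{k+1}$ and on every $\OO_i$. It is dual to the cokernel of the map defining $A_k$, so
\begin{equation}\label{Eq:Ak}
\dim A_k=d\binom{k+2}2-\binom{k+3}3+\dim I_k\, .
\end{equation}
In any coordinates, an element of $I_k$ is written $\delta=P(\partial_x,\partial_y,\partial_z)|_o$ for a polynomial $P$ of degree $\leq k$. Its {\it symbol} is the part $P_k$ of degree $k$. This is a form on $T_o^*$ which does not depend on the coordinates, because
\begin{equation}\label{Eq:symbol}
\delta(\varphi^k)=k!\,P_k(d_o\varphi)\qquad\mbox{for all }\,\varphi\in\mm\, .
\end{equation}
The symbol of $\delta$ is zero exactly when $\delta\in I_{k-1}$, with the convention $I_{-1}=0$.

\begin{lem}\label{L:mult}
The symbol of any $\delta\in I_k$ vanishes on each line $L_i$. It has multiplicity at least $2m_\xi-1$ at each point $\xi\in\Sigma$.
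\end{lem}

\begin{proof}
The first assertion is \eqref{Eq:symbol} for $\varphi\in\mm_i$. For the second, assume $\delta\neq0$ and use the coordinates of Lemma \ref{L:normal}. Give the variables $\alpha,\beta,\gamma$ of $P$ the weights $1,1,2$. Let $\bar P$ be the part of $P$ of highest weight, say $w$, and put $\bar\delta=\bar P(\partial_x,\partial_y,\partial_z)|_o$.

Let $i$ be such that $\xi\in L_i$. If $a+2c=w$, then $\bar\delta(\bar u_i^a\bar v_i^c)=\delta(u_i^av_i^c)=0$. If $a+2c\neq w$, then $\bar\delta(\bar u_i^a\bar v_i^c)=0$ by homogeneity. So $\bar\delta$ kills every series in $\bar u_i,\bar v_i$. In particular, for every $s\in\C$, it kills
$$
\exp(2s\,\bar u_i+\bar v_i)=\exp(2sy+z)\,\exp(-\tau_is^2)\,\exp\big(\tau_i(s+x)^2\big)\, .
$$
Write $\bar P(\alpha,2s,1)=\sum_a q_a(s)\,\alpha^a$. We have shown that the operator $\sum_a q_a(s)\,\partial^a$ kills $\exp(\tau_is^2)$. It is non-zero, since $\bar P$ is non-zero and weighted homogeneous.

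By Lemma \ref{L:Gauss}, $\bar P$ contains a monomial whose degree $e$ in $(\alpha,\beta)$ is at least $2m_\xi-1$. This monomial has total degree at most $k$, so $w\leq 2k-e$. A monomial of $P_k$ of degree $e'$ in $(\alpha,\beta)$ has weight $2k-e'\leq w$. Hence $e'\geq e\geq2m_\xi-1$. Since $\xi$ is the point $\alpha=\beta=0$, the lemma follows.
\end{proof}

\begin{prop}\label{P:upper}
For every $k\geq2d-2$, one has $\dim A_k\leq2\,\mu(d)$.
\end{prop}

\begin{proof}
Let $C_j$ be the space of forms of degree $j$ on $T_o^*$ with multiplicity at least $m_\xi-1$ at every $\xi\in\Sigma$. Divide the symbols by the product of the equations of the $d$ lines. By Lemma \ref{L:mult} this gives an injection
$$
I_k/I_{k-1}\hookrightarrow C_{k-d}\, .
$$

By \eqref{Eq:count}, an element of $C_j$ has at least $d-1$ zeros on each $L_i$, counted with multiplicity. If $j\leq d-2$, it vanishes on all $d$ lines and is therefore zero. Hence $I_{2d-2}=0$, and \eqref{Eq:Ak} gives
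$$
\dim A_{2d-2}=d\binom{2d}2-\binom{2d+1}3=2\,\mu(d)\, .
$$

The space $C_j$ is defined by $\sum_\xi\binom{m_\xi}2=\binom d2$ linear conditions. The forms of degree $d-2$ make up a space of dimension $\binom d2$ and $C_{d-2}=0$, so these conditions are independent in degree $d-2$. Multiplication by a linear form with no zero on $\Sigma$ shows that they are independent in all higher degrees. For $k\geq2d-1$ we obtain
$$
\dim A_k-\dim A_{k-1}\leq d(k+1)-\binom{k+2}2+\binom{k-d+2}2-\binom d2=0\, .\qedhere
$$
\end{proof}

\subsection{Jets which do not come from abelian relations}
Let $k\geq2d$ and $\xi\in\Sigma$, and write $m=m_\xi$. When $\xi\in L_i$, take $u_i,v_i$ as in Lemma \ref{L:normal}. Let $B_{\xi,i}\subset\OO_i/\mm_i^{k+1}$ be the span of the monomials
\begin{equation}\label{Eq:monomials}
u_i^a\,v_i^{k-a-c}\qquad\mbox{with }\ a,c\geq0\ \mbox{ and }\ a+2c\leq2m-3\, .
\end{equation}
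When $\xi\notin L_i$, put $B_{\xi,i}=0$. We set $S_{\xi}=A_k\cap\bigoplus_iB_{\xi,i}$. For instance, if only $L_i$ and $L_j$ pass through $\xi$, then $S_\xi$ contains the relation $v_i^k-v_j^k\equiv0$ modulo $\mm^{k+1}$.

\begin{lem}\label{L:Sxi}
One has $\dim S_\xi\geq\mu(m_\xi)$.
\end{lem}

\begin{proof}
The monomial \eqref{Eq:monomials} has weight at least $2k-a-2c\geq2k-(2m-3)$. So the image of $\bigoplus_iB_{\xi,i}$ in $\OO/\mm^{k+1}$ lies in the span of the monomials
$$
x^a\,y^{a'}z^{k-a-a'-c}\qquad\mbox{with }\ a,a',c\geq0\ \mbox{ and }\ a+a'+2c\leq2m-3\, .
$$
Put $j=m-1-c$, so that $1\leq j\leq m-1$. For each $j$ there are $2j$ monomials \eqref{Eq:monomials} for each of the $m$ indices $i$, and $j(2j+1)$ monomials in the target. Therefore
$$
\dim S_\xi\geq\sum_{j=1}^{m-1}\big(2jm-j(2j+1)\big)=(2m-1)\binom m2-2\mu(m)=\mu(m)\, .\qedhere
$$
\end{proof}

\begin{lem}\label{L:direct}
Let $E\subset\AR^0(\W)$ be a subspace of finite dimension. For $k$ large enough, the natural map $E\oplus\bigoplus_{\xi\in\Sigma}S_\xi\rightarrow A_k$ is injective.
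\end{lem}

\begin{proof}
We recall a classical fact about binary forms. Let $\lambda_1,\ldots,\lambda_t$ be pairwise non-proportional linear forms in two variables. If $j+1\geq t(r+1)$, then the subspaces $\lambda_\nu^{j-r}\cdot{\rm Sym}^r$ of ${\rm Sym}^j$ are in direct sum. Indeed, the annihilator of the $\nu$-th subspace consists of the dual forms of degree $j$ with a zero of order $\geq r+1$ at $[\lambda_\nu]$. The intersection of these annihilators has codimension $t(r+1)$.

Suppose that $f+\sum_\xi g_\xi=0$ in $A_k$, with $f\in E$ and $g_\xi\in S_\xi$. All components of all the $g_\xi$ vanish to order at least $k-d$, so the same holds for $f$. The orders of the non-zero elements of $E$ are bounded. Hence $f=0$ when $k$ is large.

Now fix $i$. We have $\sum_{\xi\in\Sigma\cap L_i}g_{\xi,i}=0$ in $\OO_i/\mm_i^{k+1}$. Suppose that some term is non-zero, and let $j$ be the least order of a non-zero term, so that $k-d\leq j\leq k$. The parts of degree $j$ of the terms are binary forms in ${\rm Sym}^j(\mm_i/\mm_i^2)$. They have sum zero and are not all zero.

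Let $\lambda_\xi\in\mm_i/\mm_i^2$ be a covector representing $\xi$. In the coordinates attached to $\xi$ one has $d_ov_i=dz$, which is proportional to $\lambda_\xi$. By \eqref{Eq:monomials}, the part of degree $j$ of $g_{\xi,i}$ is divisible by $\lambda_\xi^{j-2d}$. There are at most $d-1$ points $\xi$ on $L_i$, so for large $k$ this contradicts the fact above with $r=2d$.
\end{proof}

\subsection{Proof of Theorem A}
Let $E\subset\AR^0(\W)$ have finite dimension. Proposition \ref{P:upper} and Lemmas \ref{L:Sxi} and \ref{L:direct} give $\dim E+\sum_\xi\mu(m_\xi)\leq2\mu(d)$. Since $E$ is arbitrary, \eqref{Eq:Bezout} holds. By \eqref{Eq:count} one has $\sum_\xi\mu(m_\xi)=\mu(d)-2\,b(\W)$. Hence
\begin{equation}\label{Eq:dimAR}
\dim\AR^0(\W)\leq\mu(d)+2\,b(\W)\, .
\end{equation}
Subtracting $d-1$ gives \eqref{Eq:main}. The last assertion follows from $b(\W)\leq\binom d3$.\qed

\section{\bf Skew webs with many abelian relations}\label{S:examples}
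The examples of this section have a finite group of symmetries. Their abelian relations arise because some representation of this group occurs more often in the source of a linear map than in its target.

\subsection{Left-invariant webs on ${\rm SO}_3$}
Let $e_1,\ldots,e_d\in\R^3$ be unit vectors spanning distinct lines. Let $X_i$ be the left-invariant field on ${\rm SO}_3(\C)$ given by the infinitesimal rotation about $e_i$. The bracket of such fields corresponds to the cross product. Since $e_i$, $e_j$ and $e_i\times e_j$ are independent, the web $\W$ defined by the $X_i$ is skew. The number $b(\W)$ counts the non-coplanar triples of lines.

Let $\mathcal H_\ell$ be the space of complex harmonic polynomials on $\R^3$ which are homogeneous of degree $\ell$. It has dimension $2\ell+1$. We set
$$
R_\ell=\Big\{\,c\in\C^d\ \Big|\ \sum_{i=1}^dc_i\,P(e_i)=0\ \mbox{ for all }P\in\mathcal H_\ell\,\Big\}\, ,\qquad r_\ell=\dim R_\ell\, .
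$$

\begin{lem}\label{L:harm}
One has $\dim\AR^0(\W)\geq\sum_{\ell\geq0}(2\ell+1)\,r_\ell$, and hence $\rk(\W)\geq\sum_{\ell\geq1}(2\ell+1)\,r_\ell$.
\end{lem}

\begin{proof}
The function $g\mapsto P(ge_i)$ is a first integral of $X_i$. The space $\mathcal H_\ell$ is stable under the group, so $\big(c_iP(ge_i)\big)_{i=1}^d$ is an abelian relation for all $c\in R_\ell$ and $P\in\mathcal H_\ell$. The resulting map $\bigoplus_\ell R_\ell\otimes\mathcal H_\ell\to\AR^0(\W)$ is injective, because $\bigoplus_\ell\mathcal H_\ell$ embeds in the space of functions on the sphere. Finally $r_0=d-1$.
\end{proof}

Suppose that a finite group of rotations $\Gamma$ permutes the lines. Let $E^+$ and $E^-$ be the $\Gamma$-modules of even and of odd functions on $\{\pm e_1,\ldots,\pm e_d\}$. Then $r_\ell$ is the dimension of the cokernel of the restriction map $\mathcal H_\ell\to E^\pm$, where the sign is $(-1)^\ell$. This map is equivariant, so
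\begin{equation}\label{Eq:rl}
r_\ell\geq\sum_{V}\dim V\cdot\max\big(0\,,\,[E^\pm:V]-[\mathcal H_\ell:V]\big)\, .
\end{equation}
Here $V$ runs over the irreducible representations of $\Gamma$, and brackets denote multiplicities.

If $\C^3$ is identified with the space of binary quadratic forms, then $R_\ell$ becomes the space of linear relations between the $\ell$-th powers of $d$ such forms. In this guise most of the identities used below are known. Reznick \cite{Re} discusses the four quadratics of Desboves and Elkies, whose powers are dependent for $\ell=1,2,5$. He also gives a dihedral series, and six quadratics with the exponents $1,2,3,4,8,14$. What is new here is that such identities supply all the abelian relations of a web attaining \eqref{Eq:main}.

\subsection{Proof of Theorem B}
By Theorem A it suffices to bound the ranks from below.

\subsubsection{\bf The cyclic case.}
The restriction of $P\in\mathcal H_\ell$ to a plane is a binary form of degree $\ell$. So $r_\ell\geq d-1-\ell$, and
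$$
\dim\AR^0(\W)\geq\sum_{\ell=0}^{d-2}(2\ell+1)(d-1-\ell)=\mu(d)\, .
$$
This is equality in \eqref{Eq:dimAR}.

\subsubsection{\bf The dihedral case.}
Put $q=d-1$, so that $b(\W)=\binom q2$. By the cyclic case, the $q$ coplanar lines give $\mu(q)$ independent relations.

Let $\Gamma$ be generated by the rotation of angle $\pi/q$ about the normal line, and let $\ell=2j$ with $0\leq j\leq q-1$. The module $E^+$ has two independent invariants. Since $\ell<2q$, the invariants of $\mathcal H_\ell$ are the multiples of the zonal harmonic. Hence $R_\ell$ contains a non-zero vector $c$ which is constant on the coplanar lines.

The zonal harmonic of even degree does not vanish on the equator, so the coordinate of $c$ on the normal line is non-zero. Thus $c$ is independent of the relations between the coplanar lines, and
$$
\dim\AR^0(\W)\geq\mu(q)+\sum_{j=0}^{q-1}(4j+1)=\mu(q)+2q^2-q=\mu(d)+2\binom q2\, .
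$$
This is again equality in \eqref{Eq:dimAR}.

\subsubsection{\bf The tetrahedral and octahedral cases.}
Let $\Gamma\simeq\mathfrak S_4$ be the rotation group of the cube with vertices $(\pm1,\pm1,\pm1)$. Denote its irreducible representations by $\mathbf 1,\mathbf 1',\mathbf 2,\mathbf 3,\mathbf 3'$, where $\mathbf 1$ is trivial and $\mathbf 3=\mathcal H_1$.

A rotation of angle $\theta$ has trace $\sin((2\ell+1)\theta/2)/\sin(\theta/2)$ on $\mathcal H_\ell$. This gives the classical series $\sum_\ell[\mathcal H_\ell:V]\,t^\ell$. For $V=\mathbf 1,\mathbf 1',\mathbf 3$ they are respectively
$$
\frac{1+t^9}{(1-t^4)(1-t^6)}\, ,\qquad\frac{t^3+t^6}{(1-t^4)(1-t^6)}\, ,\qquad\frac{t+t^3+t^4+t^5+t^6+t^8}{(1-t^4)(1-t^6)}\, .
$$

For the four diagonals, $E^+=\langle1,xy,yz,zx\rangle=\mathbf 1\oplus\mathbf 3'$ and $E^-=\langle xyz,x,y,z\rangle=\mathbf 1'\oplus\mathbf 3$. By \eqref{Eq:rl} one has $r_1,r_2,r_5\geq1$, so the rank is at least $3+5+11=19$. No three diagonals are coplanar, and the right-hand side of \eqref{Eq:main} is $3+8+8=19$.

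After adding the three coordinate axes, one has $E^+=\mathbf 1^{\oplus2}\oplus\mathbf 2\oplus\mathbf 3'$ and $E^-=\mathbf 1'\oplus\mathbf 3^{\oplus2}$. Then \eqref{Eq:rl} gives
$$
r_1\geq4\, ,\qquad r_2\geq2\, ,\qquad r_3\geq3\, ,\qquad r_4,r_5,r_6,r_8,r_{10},r_{14}\geq1\, .
$$
The rank is at least $12+10+21+9+11+13+17+21+29=143$. There are six coplanar triples, one in each of the planes $x=\pm y$, $y=\pm z$, $z=\pm x$. So $b(\W)=29$, and the right-hand side of \eqref{Eq:main} is $15+70+58=143$.

\subsubsection{\bf The icosahedral case.}
Here $\Gamma\simeq\mathfrak A_5$ has irreducible representations $\mathbf 1,\mathbf 3,\mathbf 3',\mathbf 4,\mathbf 5$, and
$$
E^+=\mathbf 1\oplus\mathbf 5\, ,\qquad E^-=\mathbf 3\oplus\mathbf 3'\, ,\qquad\mathcal H_1=\mathbf 3\, ,\qquad\mathcal H_3=\mathbf 3'\oplus\mathbf 4\, .
$$
So $r_1,r_3\geq3$. The series of invariants is $(1+t^{15})/\big((1-t^6)(1-t^{10})\big)$. It has no term of degree $2$, $4$, $8$ or $14$, so $r_2,r_4,r_8,r_{14}\geq1$. The rank is at least $9+21+5+9+17+29=90$.

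The scalar products $e_i\cdot e_j$ equal $\pm1/\sqrt5$ for $i\neq j$. The Gram determinant of any triple is therefore $2/5\pm2/(5\sqrt5)\neq0$. So $b(\W)=20$, and the right-hand side of \eqref{Eq:main} is $10+40+40=90$.\qed

\subsection{Proof of Theorem C}
The first point follows from Theorem A and the tetrahedral and icosahedral cases of Theorem B.

For the second, let $d\geq3$ be odd and let $\zeta$ be a primitive $d$-th root of unity. On $\C^3$ with coordinates $x,y,s$, consider the fields
$$
X_j=\partial_s-\zeta^j\,\partial_x-2\zeta^{2j}s\,\partial_y\qquad(j=1,\ldots,d)\, .
$$
The functions $u_j=x+\zeta^js$ and $v_j=y+\zeta^{2j}s^2$ are first integrals of $X_j$. Since $d$ is odd, the bracket $[X_i,X_j]=2(\zeta^{2i}-\zeta^{2j})\,\partial_y$ is non-zero for $i\neq j$, and the web is skew. A Vandermonde determinant shows that it is in general position. Both properties persist if one adds the field $\partial_s$, and adding a foliation does not lower the rank. So it suffices to bound the rank of this $d$-web from below.

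Let $\Pi_k$ be the space of polynomials in two variables of weights $1,2$ whose monomials all have weight $<k$. Its dimension is $\lfloor(k+1)^2/4\rfloor$. Fix $w\in\{1,\ldots,d-1\}$. For $F\in\Pi_{2w+d}$, write
$$
F(x+s,y+s^2)=\sum_{\nu\geq0}s^\nu F_\nu(x,y)\, ,\qquad F_\nu\in\Pi_{2w+d-\nu}\, .
$$
Since $w+2d\geq2w+d$, one has
$$
\sum_{j=1}^d\zeta^{-wj}F(u_j,v_j)=d\,\big(s^wF_w+s^{w+d}F_{w+d}\big)\, .
$$
We thus get an abelian relation whenever $F_w=F_{w+d}=0$. Exactly one of $w$ and $w+d$ is even, so these $F$ form a space of dimension at least
$$
\dim\Pi_{2w+d}-\dim\Pi_{w+d}-\dim\Pi_w=\frac{(2w+d+1)^2-(w+d+1)^2-(w+1)^2+1}4=\frac{w(w+d)}2\, .
$$
The vectors $(\zeta^{-wj})_{j=1}^d$ are linearly independent, so the spaces of relations obtained for the various $w$ are in direct sum. Hence
$$
\rk(\W)\geq\sum_{w=1}^{d-1}\frac{w(w+d)}2-(d-1)=\frac{(d-1)(5d^2-d-12)}{12}\, .
$$
This proves the theorem.\qed

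\section{\bf Finiteness for arbitrary webs}\label{S:finite}
We regard abelian relations as the solutions of a module over a ring of differential operators, a point of view developed in web geometry by H\'enaut (see \cite{He}). Working over an arbitrary differential field will give the uniform bound.

\subsection{The module of abelian relations}
Let $K$ be a field of characteristic zero with commuting derivations $\partial_1,\ldots,\partial_n$. Let $\mathcal D=K[\partial_1,\ldots,\partial_n]$ be its ring of differential operators, filtered by the order. The ring ${\rm gr}\,\mathcal D=K[\xi_1,\ldots,\xi_n]$ carries a Poisson bracket. We identify its part of degree one with the space $T=\bigoplus_\nu K\partial_\nu$ of vector fields, on which this bracket is the Lie bracket.

For a finitely generated $\mathcal D$-module $M$, let ${\rm Ch}(M)\subset{\rm Spec}\,K[\xi]$ be the support of ${\rm gr}\,M$ for a good filtration. It does not depend on the filtration, and ${\rm Ch}(M)={\rm Ch}(M')\cup{\rm Ch}(M/M')$ for every submodule $M'$. We use three known results.
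\begin{itemize}
\item[(G)] Every minimal prime of ${\rm Ch}(M)$ is closed under the Poisson bracket. This is Gabber's theorem \cite{Ga}, valid for any filtered $\mathbf Q$-algebra whose graded ring is commutative and noetherian.
\item[(W)] The dimension of ${\rm Hom}_{\mathcal D}(M,K)$ over the constants of $K$ is at most $\dim_KM$. This is the usual Wronskian lemma.
\item[(R)] Let $K$ be the field of meromorphic germs at a point $o\in\C^n$, and let $M\neq0$. Then the linear system defined by $M$ has a non-zero holomorphic solution near every point close to $o$ and outside some hypersurface. This is Riquier's existence theorem \cite[Chap.\,VIII]{Ri}, applied to a passive orthonomic form of the system.
\end{itemize}

Let $T_1,\ldots,T_d$ be $K$-subspaces of $T$, and fix $p\geq0$. Take as unknowns the coefficients of $p$-forms $\omega_1,\ldots,\omega_d$. Let $M$ be the module defined by the linear system
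\begin{equation}\label{Eq:system}
\iota_X\omega_i=0\, ,\qquad L_X\omega_i=0\quad(X\in T_i)\, ,\qquad\omega_1+\cdots+\omega_d=0\, .
\end{equation}
For the tangent spaces of a web, its solutions are the $p$-abelian relations.

Let $N_i\subset M$ be the submodule generated by the coefficients of $\omega_i$. For $J\subset\{1,\ldots,d\}$, the module $M_J=M/\sum_{i\notin J}N_i$ is the one attached in the same way to $(T_j)_{j\in J}$. Let $T_J\subset T$ be the smallest $K$-subspace which is closed under brackets and contains the $T_j$ for $j\in J$.

\begin{prop}\label{P:Gabber}
Assume that $M_J=0$ for every $J$ such that $T_J\neq T$. Then $\dim_KM$ is finite.
\end{prop}

\begin{proof}
Filter $N_i$ by placing its generators in degree zero. The equations $L_X\omega_i=0$ show that $T_i$ annihilates ${\rm gr}\,N_i$. So every prime in ${\rm Ch}(N_i)$ contains $T_i$.

Let $\mathfrak p$ be a minimal prime of ${\rm Ch}(M)$, and put $J=\{\,i\mid T_i\subset\mathfrak p\,\}$. By (G) one has $T_J\subset\mathfrak p$. Suppose that $T_J\neq T$. Then $M=\sum_{i\notin J}N_i$, so $\mathfrak p\in{\rm Ch}(N_i)$ for some $i\notin J$. This contradicts the definition of $J$.

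Hence $\mathfrak p=(\xi_1,\ldots,\xi_n)$. The module ${\rm gr}\,M$ is therefore supported at the origin, and has finite dimension over $K$.
\end{proof}

\subsection{Proof of Theorem D}

\subsubsection{\bf The criterion.}
Suppose that a subweb has a non-zero $p$-abelian relation and a non-constant common first integral $h$ on $V$. The products of this relation by the powers of $h$ are independent abelian relations. So (a) implies (b).

Assume (b). Let $V\subset U$ be a domain, let $o\in V$, and let $K$ be the field of meromorphic germs at $o$. If $T_J\neq T$, then Frobenius' theorem gives the foliations indexed by $J$ a common non-constant first integral near every generic point close to $o$. By (b) and (R), it follows that $M_J=0$. Proposition \ref{P:Gabber} and (W) show that the germs of $p$-abelian relations at $o$ form a space of finite dimension. This space contains $\AR^p(\W|_V)$, which proves (a).

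\subsubsection{\bf The uniform bound.}
By Frobenius' theorem, the hypothesis of the second point means that $T_{\{i,j\}}=T$ for all $i\neq j$. The $K$-spans of the iterated brackets of length $\leq r$ increase strictly with $r$ until they stabilize. So the brackets of length $\leq n$ of generators of $T_i+T_j$ already span $T$.

Fix $n$, $d$ and $p$. Suppose that there is a sequence of such webs along which $\dim\AR^p$ tends to infinity. For each of them take the field of meromorphic germs at a point, and $n$ vector fields spanning each $T_i$, repetitions being allowed. Let $K$ be the ultraproduct of these differential fields along a non-principal ultrafilter.

The chosen vector fields define subspaces $T_1,\ldots,T_d$ over $K$. By \L o\'s's theorem, one still has $T_{\{i,j\}}=T$ for all $i\neq j$. For the same reason, the system \eqref{Eq:system} has arbitrarily many solutions in $K$ which are independent over the constants.

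On the other hand, $T_J\neq T$ now forces $|J|\leq1$, and then $M_J=0$ by the last equation in \eqref{Eq:system}. So $\dim_KM$ is finite by Proposition \ref{P:Gabber}, which contradicts (W). Since $0\leq p\leq n$, the theorem is proved.\qed

\section{\bf Additional problems}\label{S:problems}

\subsection{The remaining values of $\rho(d)$}
Theorems A and B give $38\leq\rho(5)\leq46$ and $143\leq\rho(7)\leq155$. Is the bound $(d-1)(d-2)(4d+3)/6$ attained for some $d\geq3$ other than $3$, $4$ and $6$? Does $\rho(d)/d^3$ have a limit?

\subsection{Uniqueness}
By \cite{BW}, the skew $3$-webs of rank $5$ move in families with cubic threefolds, and their abelian relations are given by the $1$-forms on the surfaces of lines. Are the tetrahedral and icosahedral webs the only skew $4$-web of rank $19$ and the only skew $6$-web of rank $90$? If they can be deformed, do the deformations come from surfaces of irregularity $19$ and $90$?

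\subsection{Higher dimensions}
The constant in Theorem D is not effective. For webs by curves in $\C^n$ in which no two foliations share a first integral, is the rank $O(d^n)$ when $n$ is fixed?

\end{document}
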